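\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\bK}{\mathbf K}
\newcommand{\be}{\mathbf e}
\newcommand{\hR}{\widehat R}
\newcommand{\oU}{\overline U}
\newcommand{\oP}{\overline P}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}

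\begin{document}

\title[Generalized DAHA, Brauer groups and a Torelli theorem]{Generalized double affine Hecke algebras of rank 1, Brauer groups, and a Torelli theorem for quantized del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Generalized double affine Hecke algebras $H(t,q)$ of rank 1 were defined by Etingof, Oblomkov and Rains \cite{EOR} as deformations of the group algebras of $\ZZ_\ell\ltimes\ZZ^2$. For $\ell=2$ one obtains the double affine Hecke algebra of type $C^\vee C_1$, whose center is described in \cite{Ob,Hu}. We study the cases $\ell=3,4,6$, which correspond to the diagrams $\tilde E_6,\tilde E_7,\tilde E_8$.

The main theorem of \cite{EOR} says that if $q^\ell$ has finite order $N$ and $t$ is generic, then $H(t,q)$ is an Azumaya algebra over an affine del Pezzo surface. Rains \cite{R1,R2} later identified this surface, viewed as a moduli space of representations. It is obtained from the surface for $q=1$ by raising the parameters to the $N$-th power, as conjectured in \cite[Section 9]{EOR}. For $N=1$, Lekili \cite{Le} has treated all parameters over any field. He shows that the multiplicative preprojective algebra, of which $H(t,q)$ is a corner, is a noncommutative crepant resolution of its center.

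Our aim is to describe the algebra itself for every $t$ and $N$, to prove a converse of the theorem of \cite{EOR}, and to decide when two of these algebras are equivalent, for arbitrary $q$. The starting point is that for all $t$ and $q$, the $H(t,q)$-modules are the quasicoherent sheaves without cohomology on a certain \emph{commutative} surface. For generic $t$ this is the space of initial conditions of a $q$-Painlev\'e equation \cite{Sa}.

When $q^\ell$ has order $N$, we deduce that for \emph{every} $t$ the algebra $H(t,q)$ is the algebra of sections of an Azumaya algebra on the minimal resolution of an explicit affine del Pezzo surface. Its Brauer class has order exactly $N$. We list the simple modules and find the Azumaya locus; this settles the question about singular points at the end of \cite[Section 9]{EOR}. Conversely, over $\mathbb C$ every Brauer class on every such resolution occurs. In particular, the Azumaya algebras on the smooth surfaces of the family are, up to Morita equivalence, exactly the Azumaya algebras $H(t,q)$.

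For arbitrary $q$ we prove a Torelli theorem. Suppose that the generators have distinct eigenvalues. Then two of the algebras are derived equivalent if and only if they are Morita equivalent, and this happens exactly when their parameters differ by an isometry of the affine root lattice. It follows that the only isomorphic pairs are the evident ones, and that a quantized smooth del Pezzo surface determines both the classical surface and $q^{\pm\ell}$. Except for the converse above, everything holds in any characteristic, and no computer calculations are used.

The paper is organized as follows. In Section 2 we introduce the surfaces, and in Section 3 we state the results. In Section 4 we pass from modules to sheaves. In Section 5 we apply a Fourier--Mukai transform at roots of unity. In Section 6 we compute the center and the Brauer class. In Section 7 we prove the Torelli theorem, by reading off the parameters from algebraic $K$-theory.

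{\bf Remark 1.} The relation between finite dimensional representations and one-dimensional sheaves on a blown-up plane is due to Rains \cite{R1}, and goes back to determinantal representations \cite{Be}. So is the use of the Jacobian of an elliptic pencil, and the formula for that Jacobian \cite[Theorem 7.4]{R2}. We give a proof of the formula in the form we need (Proposition \ref{jac}), but do not claim it as new. Section 5 follows the approach of Bridgeland and C\u ald\u araru to elliptic surfaces \cite{Br,Ca}. Related derived equivalences of projective noncommutative surfaces appear in \cite{R3}. The ``if'' part of the Morita criterion is a geometric form of the middle convolution of \cite{CBS}. An additive analogue of the ``only if'' part is studied in \cite{Ti}.

{\bf Remark 2.} Theorem \ref{torelli} and its corollary assume distinct eigenvalues, and we do not classify the remaining algebras. We also prove nothing about the higher rank algebras of \cite{EGO}.

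\section{The algebras and the surfaces}

\subsection{The algebras}
Let $k$ be an algebraically closed field. All homomorphisms and equivalences are $k$-linear. We write $\cD(\cdot)$ for the unbounded derived category of left modules or of quasicoherent sheaves.

Let $(d_1,d_2,d_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Put $\ell=d_3$, $r=d_1+d_2+d_3-3$ and $m=9-r$. Given $u_{ij}\in k^*$, $1\le j\le d_i$, set $f_i(y)=\prod_j(y-u_{ij})$ and
$$
H=H(u)=k\langle T_1,T_2,T_3\rangle/\big(f_1(T_1),\,f_2(T_2),\,f_3(T_3),\,T_1T_2T_3-1\big),
$$
$$
Q=\prod_{i,j}u_{ij}^{\ell/d_i}.
$$
Replacing $T_3$ by $q^{-1}T_3$ brings the algebra $H(t,q)$ of \cite{EOR} to this form, with $Q=q^{-\ell}$. We call $u$ \emph{regular} if each $f_i$ has distinct roots.

The following \emph{elementary moves} do not change $H(u)$ up to isomorphism:
\begin{enumerate}
\item[(a)] reordering the $u_{ij}$ for a fixed $i$;
\item[(b)] $u_{ij}\mapsto c_iu_{ij}$, where $c_1c_2c_3=1$;
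\item[(c)] exchanging two legs $i,i'$ with $d_i=d_{i'}$;
\item[(d)] $u_{ij}\mapsto u_{ij}^{-1}$.
\end{enumerate}
For (c) and (d), use $AB=B(B^{-1}AB)$ to reorder the factors of the product.

\subsection{The surface $U$}\label{surf}
Let $x_1,x_2,x_3$ be coordinates on $\PP^2$, with indices modulo 3. Put $L_i=\{x_i=0\}$, $y_i=-x_{i+2}/x_{i+1}$ and $z_i=x_i/x_{i+1}$. Let $Y=Y(u)$ be obtained by blowing up in turn the points $y_i=u_{ij}$ on the strict transforms of the lines $L_i$. The strict transforms $D_i$ form an anticanonical triangle $D$. Put $U=Y\setminus D$.

A root of $f_i$ of multiplicity $a$ gives a chain of $a-1$ curves of square $-2$ in $U$. Let $\rho:U\to\oU$ contract these chains. The singularities of $\oU$ are of type $A$, so $R\rho_*\cO=\cO$. If $u$ is regular, then $\oU=U$. The map $\oU\to\PP^2$ is affine. Over the chart $A_i=\{x_{i+1}x_{i+2}\ne0\}$ it is given by the algebra
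\begin{equation}\label{chart}
k[y_i^{\pm1},z_i,w_i]/(z_iw_i-f_i(y_i)),
\end{equation}
and away from the blown-up points it is the inclusion of the torus.

Let $h,E_{ij}\in\Pic Y$ be the total transforms of a line and of the exceptional curves. The classes orthogonal to $D_1,D_2,D_3$ form the lattice
$$
\hR=\Big\{\beta=nh-\sum n_{ij}E_{ij}\ :\ \sum_jn_{ij}=n\text{ for each }i\Big\}.
$$
This is the root lattice of type $\tilde E_r$, with simple roots $h-E_{11}-E_{21}-E_{31}$ and $E_{ij}-E_{i,j+1}$. Its radical is spanned by $\delta=\sum(\ell/d_i)D_i$, and $\delta\cdot E_{3\ell}=1$. Thus $\hR=R\oplus\ZZ\delta$, where $R=\hR\cap E_{3\ell}^\perp$ has type $E_r$. Also $\Pic U=\Hom(\hR,\ZZ)$. Let $W$ and $\widehat W$ be the Weyl groups of $R$ and $\hR$.

An orientation of a cycle of rational curves identifies its group $\Pic^0$ with $k^*$. For an anticanonical cycle, restriction of line bundles then gives a character of the lattice orthogonal to its components, called the \emph{period}. For a suitable orientation, the period of $(Y,D)$ is
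$$
\xi(\beta)=\prod u_{ij}^{n_{ij}},\qquad\text{so that }\xi(\delta)=Q.
$$
To see this, compare the values of $\prod_j(x_{i+2}+u_{ij}x_{i+1})^{n_{ij}}$ at the two vertices on $L_i$. Every character of $\hR$ arises from some $u$, which is unique up to move (b).

\begin{lemma}\label{weyl}
If $\xi'=\xi\circ w$ with $w\in\widehat W$, then $U(u')\cong U(u)$. If $w\in W$, the isomorphism can be chosen to preserve the curve $E_{3\ell}$.
\end{lemma}

\begin{proof}
It is enough to treat simple reflections. Those in the legs reorder the $u_{ij}$. Let $\alpha=h-E_{11}-E_{21}-E_{31}$. If $\xi(\alpha)=1$, the reflection in $\alpha$ fixes $\xi$. Otherwise the three corresponding points are not collinear. The quadratic transformation centered at them takes the triangle to a triangle, and so presents $(Y,D)$ as $Y(u')$.
\end{proof}

For $r=7$ contract $D_1$, and for $r=8$ contract $D_1$ and then $D_2$; for $r=6$ do nothing. We get a surface $Y_0=Y_0(u)$ with an anticanonical curve $D_0$ of Kodaira type $I_m$. Here $U=Y_0\setminus D_0$, and $D_0$ pulls back to $\delta$. Since a nontrivial line bundle of multidegree zero on $D_0$ has no cohomology,
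\begin{equation}\label{acyc}
R\Gamma(Y_0,\cO(aD_0))=k\quad\text{if } Q,Q^2,\dots,Q^a\ne1.
\end{equation}

\subsection{Affine del Pezzo surfaces}\label{dp}
Let $X$ be a weak del Pezzo surface of degree $m$, and let $C$ be an irreducible nodal anticanonical curve on $X$. A marking of $X$ is an isometry of $\Pic X$ with the standard lattice $\ZZ^{1,r}$ that preserves the canonical class. Markings form a $W$-torsor and identify $C^\perp$ with $R$. The next lemma is classical \cite{Lo,Ha}.

\begin{lemma}\label{class}
The period is a bijection from oriented pairs $(X,C)$, up to isomorphism, to $W$-orbits in $\Hom(R,k^*)$.
\end{lemma}

Indeed, $X$ is the blowup of $r$ smooth points $a_i\in k^*$ of a nodal cubic. The periods $a_i/a_{i+1}$ and $a_1a_2a_3$ of the simple roots determine these points up to a projective transformation. A simple reflection either fixes the period or is realized by another blowdown.

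Reversing the orientation inverts the period, and $\Aut R=W\cdot\{\pm1\}$. So the unoriented pair is determined by its period $\chi$, computed with any isometry $C^\perp\cong R$. We put
$$
\tS(\chi)=X\setminus C,\qquad S(\chi)=\Spec\Gamma(\tS(\chi),\cO).
$$
The map $\tS(\chi)\to S(\chi)$ is the minimal resolution. It is an isomorphism exactly when $\chi(\alpha)\ne1$ for all roots $\alpha\in R$.

Now let $Y_0$ be any smooth rational surface with an oriented anticanonical curve $D_0$ of type $I_m$, and let $E$ be a $(-1)$-curve on it. Contract $E$, and then $m-1$ components of $D_0$ in cyclic order, beginning with the one that met $E$. We obtain a pair $(X,C)$ with
\begin{equation}\label{contr}
X\setminus C=Y_0\setminus(D_0\cup E).
\end{equation}
Its period is the restriction of the period of $Y_0$ to the classes orthogonal to $E$. For example, $U\setminus E_{3\ell}=\tS(\xi|_R)$.

\begin{lemma}\label{all}
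Every such pair $(Y_0,D_0)$ is isomorphic to $Y_0(u)$ for some $u$.
\end{lemma}

\begin{proof}
A $(-1)$-curve $E$ exists because $K_{Y_0}^2=0$. We recover $Y_0$ from the oriented pair $(X,C)$ by $m-1$ blowups of nodes, prescribed by the orientation, and one blowup of a smooth point of the last component. This point is determined by $\cO(D_0)|_{D_0}\in k^*$. For $Y_0(u)$ and $E=E_{3\ell}$, the lattice $\Pic X$ does not depend on $u$, while $\xi|_R$ and $Q$ are arbitrary. Now apply Lemma \ref{class}.
\end{proof}

\section{The main results}

For a scheme $M$ let $\cK(M)\subset\cD(M)$ be the full subcategory of complexes $G$ with $R\Gamma(M,G)=0$.

\begin{theorem}\label{model}
For every $u$, the functor $G\mapsto R\Gamma(\oU,G(1))$ lifts to an equivalence $\cK(\oU)\simeq\cD(H(u))$. It identifies the quasicoherent sheaves without cohomology with the $H(u)$-modules.
\end{theorem}

In the next two theorems $Q$ has finite order $N$, and $u$ is otherwise arbitrary. Write $S=S(\xi^N|_R)$ and $\tS=\tS(\xi^N|_R)$.

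\begin{theorem}\label{main}
{\rm(i)} The algebra $H(u)$ is prime and finite over its center, and the center is isomorphic to $k[S]$. In particular, $H(u)$ and $H(u^N)$ have isomorphic centers.

{\rm(ii)} There is an Azumaya algebra $\cA$ of degree $N\ell$ on $\tS$ with $R\Gamma(\tS,\cA)=H(u)$. Its Brauer class has order $N$. The quotient ring of $H(u)$ is the ring of $\ell\times\ell$ matrices over a division algebra of degree $N$.

{\rm(iii)} If $u$ is regular, then $R\Gamma:\cD(\tS,\cA)\to\cD(H(u))$ is an equivalence.
\end{theorem}

We will see that $|N\delta|$ is a pencil of genus one curves. Let $C_b$, $b\in\mathbb A^1$, be its members contained in $U$.

\begin{theorem}\label{simple}
The algebra $H(u)$ is Azumaya over the smooth locus of $S$. The singular points $s_b$ of $S$ correspond bijectively to the reducible curves $C_b$. The simple modules with central character $s_b$ are the pairwise nonisomorphic modules
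$$
M_\Gamma=H^0(\Gamma,\cO_\Gamma(-1)\otimes\cO(h)),\qquad\dim M_\Gamma=\Gamma\cdot h,
$$
where $\Gamma$ runs over the components of $C_b$ with $\Gamma\cdot h>0$. The algebra is Azumaya at $s_b$ if and only if the direct image of the divisor $C_b$ in $\PP^2$ is reduced and irreducible. For regular $u$ this never happens.
\end{theorem}

\begin{theorem}\label{conv}
Let $k=\mathbb C$. For every $\chi\in\Hom(R,\mathbb C^*)$ and $\alpha\in\Br\tS(\chi)$, there is a $u$ with $Q$ of finite order such that $(\tS,[\cA])\cong(\tS(\chi),\alpha)$. In particular, every Azumaya algebra on a smooth surface $S(\chi)$ is Morita equivalent to some $H(u)$.
\end{theorem}

In the remaining statements $Q$ is arbitrary.

\begin{theorem}\label{torelli}
For regular $u$ and $u'$, the following are equivalent:
\begin{enumerate}
\item $H(u)$ and $H(u')$ are derived equivalent;
\item $H(u)$ and $H(u')$ are Morita equivalent;
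\item they have the same type, and $\xi'=\xi\circ g$ for an isometry $g$ of $\hR$.
\end{enumerate}
\end{theorem}

Explicitly, (3) says that $Q'=Q^{\pm1}$ and that $\xi'|_R$ is $\Aut R$-conjugate to $\xi|_R$ times a character with values in $Q^\ZZ$. If $Q$ has order $N$, the last condition says that $(\xi')^N|_R$ and $\xi^N|_R$ are conjugate.

For regular $u$, let $\be\in k[T_3]$ be the projector to the eigenvalue $u_{3\ell}$. The algebra $\be H\be$ is the quantized del Pezzo surface of \cite{EOR}.

\begin{corollary}\label{iso}
Let $u$ and $u'$ be regular.

{\rm(i)} $H(u)\cong H(u')$ if and only if $u$ and $u'$ are related by elementary moves.

{\rm(ii)} Suppose that $S(\xi|_R)$ and $S(\xi'|_R)$ are smooth. Then $\be H(u)\be\cong\be'H(u')\be'$ if and only if the types agree, $Q'=Q^{\pm1}$, and $\xi'|_R$ is $\Aut R$-conjugate to $\xi|_R$.
\end{corollary}

\section{Modules as sheaves}

For a sheaf $F$ on $\oU$ put $V(F)=H^0(\oU,F(1))$.

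\begin{proposition}\label{heart}
If $G\in\cK(\oU)$, then the cohomology sheaves $\cH^nG$ lie in $\cK(\oU)$, and $H^n(\oU,G(1))=V(\cH^nG)$. The functor $V$ lifts to an equivalence from the sheaves in $\cK(\oU)$ to the $H$-modules.
\end{proposition}

\begin{proof}
Regard $G$ as a complex on $\PP^2$ through the affine map $\oU\to\PP^2$. By Beilinson's decomposition, $G$ is the cone of a map
$$
x_1M_1+x_2M_2+x_3M_3:\ V'\otimes\cO(-2)\to V\otimes\cO(-1),
$$
where $V'$ and $V=H^*(G(1))$ are graded vector spaces and the $M_i$ have degree zero. The derived fibers of $G$ at the three vertices vanish, so the $M_i$ are bijective. Hence the map is injective on sheaves, and on $\PP^2$ the complex $G$ is a direct sum of shifts of cokernels of such maps. This proves the first assertion.

Morphisms of these cokernels lift uniquely to the resolutions. So the cokernels form a category equivalent to that of vector spaces $V$ with the operators
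$$
T_i=M_{i+1}M_{i+2}^{-1},\qquad T_1T_2T_3=1.
$$
Any triple with product 1 occurs: take $M_1=T_2^{-1}$, $M_2=T_1$, $M_3=1$.

It remains to decide when the cokernel $F$ is a module over $\cO_{\oU}$. On $A_i$ the map is $z_iM_i+(T_i-y_i)M_{i+2}$. Therefore $F(A_i)=V[y_i^{\pm1}]$, with $z_i$ acting by $(y_i-T_i)M_{i+2}M_i^{-1}$. Thus $z_i$ is injective, and
\begin{equation}\label{restr}
F(A_i)/z_iF(A_i)\cong V,\quad\text{with $y_i$ acting as $T_i$.}
\end{equation}
An operator $w_i$ with $z_iw_i=f_i(y_i)$ therefore exists if and only if $f_i(T_i)=0$. By the injectivity of $z_i$, it is unique and commutes with $y_i$, $z_i$ and all morphisms. Finally, if $f_i(T_i)=0$, then $x_{i+1}T_i+x_{i+2}$ is invertible on $L_i$ away from the blown-up points. So $x_i$ acts bijectively on $F$ away from these points. In view of \eqref{chart}, this completes the proof.
\end{proof}

Since $\cO$ is compact, the inclusion $\cK(\oU)\subset\cD(\oU)$ has a left adjoint. It identifies $\cK(\oU)$ with the quotient of $\cD(\oU)$ by the localizing subcategory generated by $\cO$ \cite{Ne}. Let $\oP$ be the image of $\cO(-1)$. Then
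\begin{equation}\label{corep}
\Hom(\oP,G[n])=V(\cH^nG),\qquad G\in\cK(\oU).
\end{equation}

\begin{lemma}\label{gen}
The object $\oP$ is a compact generator of $\cK(\oU)$. We have $\End\oP=H^{op}$ and $\Ext^{n}(\oP,\oP)=0$ for $n>0$. The negative $\Ext$ groups vanish if and only if $\oP$ is a sheaf.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{corep} and Proposition \ref{heart}. By \eqref{corep}, the map $\oP\to\tau_{>0}\oP$ is zero, so $\cH^n\oP=0$ for $n>0$. Then $\cH^0\oP$ corepresents $V$ on sheaves, so it corresponds to the free module $H$. Now put $G=\oP$ in \eqref{corep}.
\end{proof}

Thus Theorem \ref{model} reduces to showing that $\oP$ is a sheaf.

\begin{proof}[Proof of Theorem \ref{model} when $Q$ has infinite order]
By \eqref{acyc}, $R\Gamma(\oU,\cO)=R\Gamma(U,\cO)=k$. So $\oP$ is the cone of $R\Gamma(\oU,\cO(-1))\otimes\cO\to\cO(-1)$. If $s$ is a section of $\cO(-1)$, then $sx_1$ and $sx_2$ are constants, so $s=0$. Hence $\oP$ has no cohomology sheaves in negative degrees.
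\end{proof}

\section{The Fourier--Mukai transform at roots of unity}

In this section and the next, $Q$ has finite order $N$. Note that $N$ is invertible in $k$.

\subsection{The elliptic fibration}\label{fib}
The bundle $\cO(ND_0)$ is trivial on $D_0$. By \eqref{acyc}, $|ND_0|$ is a pencil without base points. It defines a relatively minimal genus one fibration $\varphi:Y_0\to\PP^1$ whose fiber at $\infty$ is $ND_0$. So $U$ is proper over $B=\mathbb A^1=\Spec k[\lambda]$.

No fiber $C_b$ with $b\in B$ is multiple. Indeed, if $C_b=aC'$, then $C'$ has class $(N/a)\delta$ and is disjoint from $D$. Hence $Q^{N/a}=1$ and $a=1$. So each $C_b$ has a component of multiplicity one, and $\varphi$ has sections \'etale locally on $B$. Moreover, $H^0(\cO_{C_b})=k$ and $\omega_{C_b}\cong\cO_{C_b}$.

Near $\infty$, adjoin an $N$-th root $s$ of $\lambda^{-1}$ and normalize. We get a model $\mathcal Y$ over $k[[s]]$ that is \'etale over $Y_0\times_{\PP^1}\Spec k[[\lambda^{-1}]]$. Its special fiber $D'$ is the $\mu_N$-cover of $D_0$ defined by $\cO(D_0)|_{D_0}$. As this bundle has order $N$, the curve $D'$ is a cycle of length $mN$. In particular, the generic fiber $C_\eta$ of $\varphi$ is smooth over $\FF=k(\lambda)$.

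Let $J_\eta$ be the Jacobian of $C_\eta$. Let $J\to\PP^1$ be its relatively minimal model, with zero section $O$. The fibers of $J$ have the same Kodaira types as those of $Y_0$, apart from multiplicity \cite[Theorem 6.6]{LLR}, and $J$ is rational \cite[\S5.6]{CD}. So $J_\infty$ is an anticanonical curve of type $I_m$. Put
$$
J^\circ=J\setminus(O\cup J_\infty).
$$

\subsection{The local structure of $H$}
The function $\lambda$ descends to $\oU$. By Proposition \ref{heart} it defines a central element of $H$.

Let $B'\to B$ be \'etale, with $B'$ affine and connected, and suppose that $U'=U\times_BB'$ has a section $\sigma$. Put $H'=H\otimes_{k[\lambda]}k[B']$. A sheaf on $\oU'=\oU\times_BB'$ is a sheaf on $\oU$ with a compatible action of $k[B']$. So Proposition \ref{heart} and Lemma \ref{gen} hold for $\oU'$ and $H'$, with $\oP$ replaced by its pullback $\oP'$.

The surface $U'\setminus\sigma$ is proper and birational over a normal affine surface $S'$, the Weierstrass model of $(U',\sigma)$ without its zero section. For $p\in U'$, let $I_p$ be the ideal of $p$ in the fiber through $p$, and put $F_p=I_p\otimes\cO(\sigma)$.

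\begin{proposition}\label{local}
There is a vector bundle $\cV$ of rank $N\ell$ on $U'\setminus\sigma$ with
$$
\End\cV=H',\qquad \Ext^{>0}(\cV,\cV)=0.
$$
Its fiber at $p$ is the module $H^0(F_p(h))$. If $u$ is regular, then $\cV^\vee$ generates $\cD(U'\setminus\sigma)$.
\end{proposition}

\begin{proof}
Let $I_\Delta$ be the ideal of the diagonal in $U'\times_{B'}U'$, and put
$$
\Phi(G)=Rp_{1*}(I_\Delta\otimes^Lp_2^*G)\otimes\cO(\sigma).
$$
For a projective Gorenstein genus one fibration whose fibers have trivial dualizing sheaf, $I_\Delta$ defines an autoequivalence of the bounded derived category. This holds in any characteristic \cite[Proposition 2.16]{HLS}. Since $U'$ is smooth, $\Phi$ is then an autoequivalence of $\cD(U')$. We have $\Phi(\cO_p)=F_p$.

For a line bundle $L$, the projection formula gives
$$
R\Gamma(\Phi(G)\otimes L)=R\Gamma(G\otimes^L\cV_L),
$$
$$
\cV_L=\operatorname{Cone}\big(\varphi^*R\varphi_*L(\sigma)\to L(\sigma)\big)[-1].
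$$
Since $R\varphi_*\cO(\sigma)=\cO$, we have $\cV_\cO=\cO_\sigma(\sigma)[-1]$. As $\sigma$ is an affine Cartier divisor, $\Phi(G)\in\cK(U')$ exactly when $G$ is a direct image from $U'\setminus\sigma$. So $\Phi$ induces an equivalence
$$
\Psi:\cD(U'\setminus\sigma)\simeq\cK(U').
$$

Let $\cV$ be the restriction of $\cV_{\cO(h)}$ to $U'\setminus\sigma$. Its derived fiber at $p$ is $R\Gamma(F_p(h))$. The sheaf $F_p$ has one-dimensional support and no cohomology, and $\cO(h)$ is globally generated. Hence $H^1(F_p(h))=0$ and $\dim H^0(F_p(h))=h\cdot N\delta=N\ell$. So $\cV$ is a vector bundle of rank $N\ell$.

Both $\Psi(\cV^\vee)$ and $L\rho^*\oP'$ lie in $\cK(U')$ and corepresent $G\mapsto H^0(U',G(h))$, so they are isomorphic. Since $R\rho_*\cO=\cO$, the functor $L\rho^*$ is fully faithful. Therefore
\begin{equation}\label{ext}
\Ext^*(\cV^\vee,\cV^\vee)=\Ext^*(\oP',\oP'),
\end{equation}
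and the proposition follows from Lemma \ref{gen}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{model}]
The left side of \eqref{ext} vanishes in negative degrees. So $\oP'$ is a sheaf for every $B'$, and hence $\oP$ is a sheaf.
\end{proof}

\subsection{Descent}\label{desc}
By Proposition \ref{local}, $H'$ is a finite $k[S']$-algebra and an order in a matrix algebra over $k(S')$. Its center is $k[S']$. Let $Z$ be the center of $H$. Since $H$ is finitely generated, $Z\otimes_{k[\lambda]}k[B']=k[S']$.

On the generic fiber, $p\mapsto F_p=\cO(\sigma-p)$ identifies $U'$ with $J\times_{\PP^1}B'$. By the uniqueness of minimal models this extends over $B'$, and it takes $\sigma$ to $O$. We obtain an isomorphism between $J_\eta\setminus O$ and $\Spec(Z\otimes_{k[\lambda]}\FF)$ over the separable field $k(B')$. On geometric points it sends a line bundle $F$ to the central character of $H^0(F(h))$. This description does not involve $\sigma$, so the isomorphism is defined over $\FF$. By faithfully flat descent,
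$$
Z=\Gamma(J^\circ,\cO),
$$
and $H$ is finite and torsion free over $Z$. It is an order in a central simple algebra, hence prime.

Over the open set of $B$ where the fibers are irreducible, $J^\circ=\Spec Z$ and $H$ is Azumaya. For each remaining point $b$, choose $B'$ with one point over $b$ and no other point with reducible fiber. Away from that point, $\mathcal End\,\cV$ is the pullback of $H$. By Nisnevich descent these algebras glue to an Azumaya algebra $\cA$ on $J^\circ$.

The equality $R\Gamma(J^\circ,\cA)=H$ can be checked after base change to $B'$. So can the fact that, for regular $u$, the object $\cA$ generates $\cD(J^\circ,\cA)$. Both follow from Proposition \ref{local}. To prove Theorem \ref{main}, it remains to identify $J^\circ$ and the Brauer class.

\section{The center and the Brauer class}

\subsection{The period of the Jacobian}

\begin{proposition}[cf.\ \cite{R1,R2}]\label{jac}
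$J^\circ\cong\tS(\xi^N|_R)$.
\end{proposition}

\begin{proof}
For $\beta\in\hR$ let $s_\beta$ be the section of $J$ defined by $\beta|_{C_\eta}$. The pullback of $\beta$ to $\mathcal Y$ has multidegree zero on $D'$. The identity component of the N\'eron model over $k[[s]]$ is $\Pic^0(\mathcal Y/k[[s]])$ \cite[9.5/4]{BLR}. For multiplicative reduction, the identity component commutes with base change and the component group injects into the new one. So $s_\beta$ meets the identity component of $J_\infty$, at the point $\beta|_{D'}\in\Pic^0D'$. Pullback along the $N$-fold cover $D'\to D_0$ raises gluing constants to the $N$-th power. Hence, for a suitable orientation,
\begin{equation}\label{power}
\cO(s_\beta-O)|_{J_\infty}=\xi(\beta)^N.
\end{equation}

For each reducible fiber $C_b$ fix $B'$ and $\sigma$. Identify $U'$ with $J\times_{\PP^1}B'$, this time by $p\mapsto\cO(p-\sigma)$. Then $\beta$ and $s_\beta-O$ differ by a vertical divisor. Let $V_b$ be its part over $b$, and put
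$$
\theta(\beta)=s_\beta-O+\sum_bV_b\in\Pic J.
$$
This class restricts to $s_\beta-O$ on $J_\eta$ and is orthogonal to the components of $J_\infty$. It has the same intersection numbers as $\beta$ with the components of the other fibers. These properties determine it modulo the fiber class. By \eqref{contr}, applied to $J$ and $O$, we have $J^\circ=X\setminus C$ for a del Pezzo pair $(X,C)$. Here $C^\perp$ is the lattice orthogonal to the components of $J_\infty$, modulo the fiber class. So $\theta$ induces a homomorphism $R\to C^\perp$.

We claim that $\theta(\beta)^2=\beta^2$. With rational coefficients, write
$$
\beta=\beta^0+\sum_b W_b,\qquad\theta(\beta)=\theta^0+\sum_b W_b,
$$
where $W_b$ is supported on the fiber over $b$, and $\beta^0,\theta^0$ are orthogonal to all vertical curves. The same $W_b$ works in both formulas, since the intersection numbers agree. Choose a finite cover of $\PP^1$ over which $C_\eta$ has a point, and a smooth projective surface birational to, and dominating, both base changes. On it, the pullbacks of $\beta^0$ and $\theta^0$ agree on the generic fiber and are orthogonal to all vertical curves. They therefore differ by a multiple of the fiber, and have equal squares. The maps to $Y_0$ and $J$ have the same degree, so $(\beta^0)^2=(\theta^0)^2$. This proves the claim.

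Thus $\theta:R\to C^\perp$ is an isometric embedding. Both lattices have type $E_r$, so it is bijective. By \eqref{power} the period of $(X,C)$ is $\xi^N|_R$, and Lemma \ref{class} applies.
\end{proof}

\subsection{The Brauer class}\label{brauer}
By Tsen's theorem $\Br\FF=0$. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{hs}
\Br J_\eta\cong H^1(\FF,J_\eta).
\end{equation}
On the generic fiber, $\cV$ is the direct image of $\mathcal P\otimes\cO(h)$, where $\mathcal P$ is a Poincar\'e bundle for $C_\eta\times J_\eta$ defined over $k(B')$. The action of $H$ is functorial in $\mathcal P$. So $[\cA]$ is the obstruction to descending $\mathcal P$ to $\FF$.

Normalize $\mathcal P$ to be trivial along $\sigma\times J_\eta$. A Galois conjugate $g\mathcal P$ then differs from $\mathcal P$ by the line bundle on $J_\eta$ corresponding to $\pm(g\sigma-\sigma)$. Hence \eqref{hs} takes $[\cA]$ to the class of the torsor $C_\eta$, up to a universal sign (cf.\ \cite{Ca}).

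Since $\Br\FF=0$, the order of this class is the least positive degree of a line bundle on $C_\eta$. The degrees are the numbers $L\cdot N\delta$ with $L\in\Pic Y_0$. As $E_{3\ell}\cdot\delta=1$, the order is $N$. The maps from $\Br J^\circ$ and $\Br J_\eta$ to $\Br k(J)$ are injective, so $[\cA]$ has order $N$ in all three groups. Replacing $h$ by $E_{3\ell}$ gives a twisted bundle of rank $N$ on $J_\eta$. So the index is also $N$. Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{conv}}
Choose parameters with $Q=1$ and $\xi|_R=\chi$, and let $J$ be the corresponding surface $Y_0$, with zero section $O=E_{3\ell}$. By \eqref{contr}, $J^\circ=\tS(\chi)$.

The curve $O\setminus J_\infty\cong\mathbb A^1$ is simply connected, so by purity $\alpha$ extends to $J\setminus J_\infty$. Let $C_\eta$ be the torsor whose obstruction class is $\alpha$, and let $Y_0$ be its relatively minimal model. By Artin's theorem \cite[\S3]{Gr}, the Brauer group of $J$ over the henselization of $B$ at any closed point is zero. So $C_\eta$ has a point over the fraction field of each henselization, and $Y_0$ has no multiple fibers over $B$.

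The fiber at $\infty$ is $ND_0$ for some $N\ge1$, with $D_0$ of type $I_m$. The Euler number of $Y_0$ is that of $J$, so $\chi(\cO_{Y_0})=1$. The canonical bundle formula gives
$$
K_{Y_0}\sim-ND_0+(N-1)D_0=-D_0.
$$
By Castelnuovo's criterion $Y_0$ is rational. By Lemma \ref{all}, $Y_0\cong Y_0(u)$. The normal bundle of $D_0$ has order $N$, so $Q$ has order $N$ and the fibration is that of Section \ref{fib}. By Sections \ref{desc} and \ref{brauer}, $H(u)$ gives the pair $(J^\circ,\alpha)$. If $S(\chi)$ is smooth, then $\tS=S$ is affine and $\cA=H(u)$. \qed

\subsection{Proof of Theorem \ref{simple}}
We work over $B'$. The map $U'\setminus\sigma\to S'$ contracts the components of each reducible fiber that miss $\sigma$ to one singular point, and is an isomorphism elsewhere. With Proposition \ref{local}, this gives the first two assertions.

Fix a reducible fiber $C_b=\sum n_\Gamma\Gamma$, a component $\Gamma_1$ missing $\sigma$, and a point $p\in\Gamma_1$. Consider the coherent sheaves without cohomology supported on $C_b$. They are closed under images, kernels and cokernels, and the sheaves $\cO_\Gamma(-1)$ are simple among them. We claim that the composition factors of $F_p$ are the $\cO_\Gamma(-1)$, with multiplicities $n_\Gamma$.

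There is a surjection $F_p\to\cO_{\Gamma_1}(-1)$. Any nonzero sheaf $G$ of our category whose class $\beta$ is smaller than $C_b$ has $\beta^2<0$. So $\beta\cdot\Gamma<0$ for some $\Gamma$, and $\chi(G,\cO_\Gamma(-1))=-\beta\cdot\Gamma>0$. By Serre duality, $\cO_\Gamma(-1)$ is a quotient or a subobject of $G$. The claim follows by induction.

The functor $H^0(-\otimes\cO(h))$ is exact on this category. So the module $\cV_p$ has a filtration with quotients $M_\Gamma$. For $\Gamma\cdot h>0$, the polynomial $\det\sum x_iM_i$ of $M_\Gamma$ is the equation of the image of $\Gamma$ in $\PP^2$. It is irreducible and determines $\Gamma$. So these modules are simple and pairwise nonisomorphic.

Suppose that $a\in H$ kills all $M_\Gamma$. Then it is nilpotent on $\cV_p$. Hence the nonleading coefficients of its characteristic polynomial on $\cV$ vanish at $s_b$. By the Cayley--Hamilton theorem, $a^{N\ell}=0$ in the finite dimensional algebra $H/\mathfrak m_{s_b}H$. So the common annihilator of the $M_\Gamma$ maps to a nil ideal of this algebra, and there are no other simple modules.

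Finally, $H$ is Azumaya at $s_b$ exactly when it has a simple module of dimension $N\ell$ there \cite[III.1.6]{BG}. Since $\sum n_\Gamma\,\Gamma\cdot h=N\ell$, this means that only one component has $\Gamma\cdot h>0$, and that it has $n_\Gamma=1$. For regular $u$, every component has $\Gamma\cdot h>0$. \qed

\section{Proofs of Theorem \ref{torelli} and Corollary \ref{iso}}

\subsection{The parameters in $K$-theory}
Now $Q$ is arbitrary and $u$ is regular. We use the homotopy $K$-theory $KH$ of dg categories over $k$, with values in modules over the ring spectrum $\bK=K(k)$. It is Morita invariant and $\mathbb A^1$-homotopy invariant. It takes localization sequences to cofiber sequences, and agrees with Quillen's $K$-theory on smooth varieties. For a smooth closed subvariety $M_1$ of a smooth variety $M$, there is a Gysin sequence
$$
KH(M_1)\to KH(M)\to KH(M\setminus M_1),
$$
which remains a cofiber sequence after tensoring the categories with any dg category \cite[\S1]{TV}.

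We regard $\xi$ as an element of $\Pic U\otimes k^*=\pi_1(\Pic U\otimes\bK)$.

\begin{proposition}\label{kth}
{\rm(i)} There is a cofiber sequence of $\bK$-modules
$$
\Sigma\bK\xrightarrow{\ \xi\ }\Pic U\otimes\bK\longrightarrow KH(H).
$$
In particular $KH_0(H)=\Pic U$. The image in $\Perf H$ of a perfect complex $G$ on $U$ has class $c_1(G)$.

{\rm(ii)} We have $KH_0(H\otimes H^{op})=\Pic U\otimes\Pic U$. The diagonal bimodule is perfect, and its class is the intersection form on $\hR$, up to a universal sign.
\end{proposition}

\begin{proof}
(i) Let $A=R\Gamma(U,\cO)$. By Theorem \ref{model} and \cite{Ne}, there is a localization sequence
\begin{equation}\label{loc}
\Perf A\to\Perf U\to\Perf H.
\end{equation}
If $Q$ has infinite order, then $A=k$. Otherwise $A$ is a dg algebra over $k[\lambda]$ whose cohomology is free on $1$ and a class $\epsilon$ of degree 1. In a strictly unital minimal model, all products of copies of $\epsilon$ have degree 2 and vanish. So $A\simeq k[\lambda,\epsilon]/(\epsilon^2)$. Rescaling $\lambda$ and $\epsilon$ shows that $k\to A$ is an $\mathbb A^1$-homotopy equivalence. In both cases $KH(H)$ is the cofiber of the map $\bK\to KH(U)$ given by $\cO$.

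The complement of the torus $\mathbb T$ in $U$ is the disjoint union of the affine lines $E_{ij}\cap U$. Put $c_i=x_{i+2}/x_{i+1}$. The $\bK$-module $KH(\mathbb T)$ is free on $1$, $[c_1]$, $[c_2]$ and the symbol $\{c_1,c_2\}$, of degrees $0,1,1,2$. Dividing the Gysin sequence by the class of $\cO$, we get a cofiber sequence
$$
\bK^2\oplus\Sigma\bK\to\bigoplus_{i,j}\bK\to KH(H).
$$
On $\bK^2$ the first map is given by the divisors of $c_1$ and $c_2$. They span a direct summand, with quotient $\Pic U\otimes\bK$. On $\Sigma\bK$ it is given, up to an overall sign, by the tame symbols
$$
(-1)^{v(c_1)v(c_2)}c_1^{v(c_2)}c_2^{-v(c_1)}.
$$
Along $E_{1j}$, $E_{2j}$, $E_{3j}$ the pair $(v(c_1),v(c_2))$ equals $(0,1)$, $(-1,0)$, $(1,-1)$. Also $c_i=-u_{ij}$ on $E_{ij}$, and $c_1c_2c_3=1$. So the tame symbols are $-u_{1j}$, $-u_{2j}$ and $u_{3j}$. The signs amount to a move (b), and the resulting element of $\Pic U\otimes k^*$ is $\xi$. The last assertion of (i) holds because $K_0(U)$ is generated by $\cO$ and the sheaves $\cO_{E_{ij}}$.

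(ii) Consider the dg categories $\mathcal C$ for which $KH(\mathcal C)\otimes_\bK KH(\mathcal E)\to KH(\mathcal C\otimes\mathcal E)$ is an equivalence for all $\mathcal E$. They include $k$, $\mathbb A^1$ and $A$. By the Gysin sequence and \eqref{loc}, they include $\mathbb T$, $U$ and $H$. By (i), $KH(H)$ is connective. So
$$
KH_0(H\otimes H^{op})=KH_0(H)\otimes KH_0(H^{op}),
$$
and we identify the two factors by duality of perfect modules.

The localization \eqref{loc} takes the diagonal bimodule of $U$, which is $\cO_\Delta$, to that of $H$. In $K_0(Y\times Y)=K_0(Y)^{\otimes2}$ write $[\cO_\Delta]=\sum a_\nu\otimes b_\nu$. Then $\sum\chi(Gb_\nu)a_\nu=G$ for all $G\in K_0(Y)$. For $\beta\in\hR$ take $G$ of rank 0 with $c_1(G)=\beta$ and $\chi(G)=0$. Then $\chi(Gb)=\beta\cdot c_1(b)$ for all $b$, so
$$
\sum_\nu(\beta'\cdot c_1(a_\nu))\,(\beta\cdot c_1(b_\nu))=\beta'\cdot\beta.
$$
This is the required formula; the duality changes it only by a sign.
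\end{proof}

\subsection{Proof of Theorem \ref{torelli}}
(1)$\Rightarrow$(3). If the algebras are derived equivalent, then the dg categories $\Perf H$ and $\Perf H'$ are equivalent \cite{Ke}, where now $H'=H(u')$. This gives an equivalence $KH(H)\simeq KH(H')$ of $\bK$-modules, and so an isomorphism $\Pic U\cong\Pic U'$. It preserves the class of the diagonal. By Proposition \ref{kth}(ii), its transpose $g:\hR'\to\hR$ is an isometry. In particular the types agree.

The second map in Proposition \ref{kth}(i) is intrinsic. Its source is free, so up to homotopy it is the only $\bK$-module map $KH_0(H)\otimes\bK\to KH(H)$ that induces the identity on $\pi_0$. The group $\pi_1$ of its fiber is $\pi_1\Sigma\bK=\ZZ$, and the two generators map to $\xi^{\pm1}$. Hence
\begin{equation}\label{pm}
\xi'=(\xi\circ g)^{\pm1}.
\end{equation}
Since $-g$ is also an isometry, (3) follows.

(3)$\Rightarrow$(2). Write $g=w\tau$, where $w\in\widehat W$ and $\pm\tau$ is a diagram automorphism \cite[\S5.10]{Ka}. Choose $u''$ with period $\xi\circ w$. Then $u'$ is obtained from $u''$ by elementary moves. So $u''$ is regular and $H(u'')\cong H(u')$. By Lemma \ref{weyl}, $U(u'')\cong U(u)$. By Proposition \ref{heart}, $H(u'')$ and $H(u)$ are Morita equivalent.

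The implication (2)$\Rightarrow$(1) is clear. \qed

\subsection{Proof of Corollary \ref{iso}}
(i) The free module $H$ is the image of $\cO(-h)$, so its class is $-h$. An algebra isomorphism therefore gives an isometry $g$ that satisfies \eqref{pm} and preserves the function $\beta\mapsto\beta\cdot h$. The roots orthogonal to $h$ form the system $\prod_iA_{d_i-1}$, whose Weyl group acts by the moves (a). After such moves we may assume that $g$ preserves the positive roots of this system. The other positive roots are those with $\beta\cdot h>0$. So $g$ preserves all positive roots, and is a diagram automorphism. Thus $u$ and $u'$ are related by elementary moves. The converse was noted in Section 2.

(ii) Put $E=E_{3\ell}\cap U$. For a sheaf $F\in\cK(U)$, formula \eqref{restr} and the injectivity of $z_3$ give
\begin{equation}\label{sph}
\be V(F)=R\Gamma(F\otimes^L\cO_E)\cong R\Gamma(F(E)).
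\end{equation}
So $H\be$ is the image of $\cO(-E)$, and its class is $-E_{3\ell}$. If $\be V(F)=0$, then $F$ is a direct image from $U\setminus E=\tS(\xi|_R)$. This surface is affine by hypothesis, so $\Gamma(F)=0$ forces $F=0$. Hence $H\be H=H$.

An isomorphism $\be H\be\cong\be'H'\be'$ therefore gives a Morita equivalence taking $H\be$ to $H'\be'$. The corresponding isometry $g$ preserves the function $\beta\mapsto\beta\cdot E_{3\ell}$. So it preserves $R$ and fixes $\delta$. Now \eqref{pm} gives the stated conditions, since $-1\in\Aut R$.

Conversely, suppose that these conditions hold. Then $\xi'=\xi\circ w\tau$, where $w\in W$ and $\pm\tau$ is the identity or, for $r=6$, the exchange of the first two legs. Choose $u''$ with period $\xi\circ w$. The moves from $u''$ to $u'$ take $\be''$ to a conjugate of $\be'$. By \eqref{sph}, $\be H\be$ is the endomorphism algebra of the functor $F\mapsto\Gamma(F|_E)$ on sheaves in $\cK(U)$. So it depends only on the pair $(U,E)$. By Lemma \ref{weyl}, the pairs for $u$ and $u''$ are isomorphic. \qed

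\end{document}
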